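\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntn}{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ARC}{\dim_{\mathrm{ARC}}(K,d)}
\newcommand{\emeas}[1]{\mu^{p}_{\langle #1\rangle}}
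\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[A short construction of energies on Sierpi\'nski carpets]
{A short construction of $p$-energy and its energy measures on Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shimizu's theorems on the Sobolev space, the
self-similar $p$-energy and the energy measures of a generalized Sierpi\'nski carpet, for
every $p$ above the Ahlfors regular conformal dimension. The usual comparison of several
Poincar\'e constants and resistances is replaced by one recursive inequality for one
constant, obtained by reflecting a single path. The energy and its measures then come from
one averaged limit. A brief Fourier argument shows that the $p$-walk dimension exceeds $p$
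for every carpet and every $p>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $p$-energy $\int\abs{\nabla f}^p\,dx$ on a Euclidean cube can be recovered, up to
constants, from rescaled sums of $p$-th powers of increments over finer and finer grids.
Such sums still make sense on a fractal, where there is no useful gradient. On the
Sierpi\'nski carpet, Kusuoka and Zhou \cite{KZ92} used them with $p=2$ to build a
self-similar Dirichlet form, after Barlow and Bass \cite{BB89} had constructed Brownian
motion there. Shimizu \cite{Shi24} treated every generalized Sierpi\'nski carpet $K$ and
every $p$ greater than the Ahlfors regular conformal dimension $\ARC$. He obtained a
reflexive and separable Sobolev space $\mcF_p$ of H\"older continuous functions, a
Besov-type description of it, a self-similar $p$-energy $\mcE_p$, and energy measures
obeying the chain rule. The purpose of this paper is to give a short proof of all the main
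results of \cite{Shi24}, without using any estimate from that paper.

We first explain the strategy. Let $G_n$ be the graph formed by the $N^n$ cells of level
$n$, and let $E_n$ be its discrete $p$-energy. Let $\mcC_n$ be the largest $p$-conductance
across the layer of cells surrounding a cell, after $n$ further subdivisions, and let
$\omega_n$ be the best constant in
\[
 \max u-\min u\le\omega_n E_n(u)^{1/p}.
\]
The difficulty of the construction lies in the bound
\begin{equation}\label{intro.key}
 \sup_{n}\omega_n^p\,\mcC_n<\infty .
\end{equation}
We deduce it from the inequality
\begin{equation}\label{intro.rec}
 \omega_{n+k}\le 2\omega_n+CN^k\,\mcC_n^{-1/p}.
\end{equation}
To see \eqref{intro.rec}, regard $G_{n+k}$ as $N^k$ copies of $G_n$. Given a function $u$
on it, add up the gradient of $u$ over all copies and all symmetries of the cube. This
gives one weight on $G_n$, and we pick a path across $G_n$ whose weight is at most
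$CN^k\mcC_n^{-1/p}E_{n+k}(u)^{1/p}$. The symmetric images of this path, placed in every
copy, form a connected set on which $u$ varies by no more than that weight. Every vertex
shares a copy of $G_n$ with this set, which accounts for the term $2\omega_n$. If $p>\ARC$,
then for a large fixed $k$ the quantity $\mcC_n^{-1/p}$ is multiplied by at least $4$ when
$n$ increases by $k$. Since $4>2$, \eqref{intro.key} follows.

The rest is soft. By \eqref{intro.key}, the seminorm of $\mcF_p$ controls a sum of
oscillations over cells, and this sum dominates every other energy that we need. The
$p$-energy and its measures are generalized limits of sums over the corners of cells.
Self-similarity is then the shift invariance of the limit, and the chain rule is the mean
value theorem.

Let us compare this with earlier proofs. In \cite[Sections 3 and 4]{Shi24} the counterpart
of \eqref{intro.key} is reached through three Poincar\'e-type constants, partitions of
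unity, unfolded extremal functions and conductances of chains of cells. Kigami
\cite[Theorem 3.33 and Chapter 5]{Kig23} proves a general criterion, again through
Poincar\'e constants, and then verifies it for carpets. The short construction of Cao, Qiu
and Wang \cite{CQW26} concerns $p=2$ and square-based spaces. It compares two resistances
by means of an extension operator, an a priori H\"older estimate and a doubling argument
along a chain. Murugan and Shimizu \cite{MS23} reach all $p>1$ on the standard carpet, and
Murugan \cite{Mur26} has recently done so on all generalized carpets. His proof builds on
the flow constructions of Anttila and Eriksson-Bique \cite{AE24} and adds a multiscale
analysis of boundary measures. Our argument does not reach $p\le\ARC$. In the range of
\cite{Shi24}, however, it needs no partition of unity, extension operator, flow, maximum
principle or $\Gamma$-convergence.

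Several ingredients are borrowed. Section~\ref{sec:cond} is the standard modulus argument of
Bourdon and Kleiner \cite{BK13}. Folding and reflecting paths goes back to
\cite{BB89,BB99}, and was applied to moduli in \cite{BK13,Kig23}. The idea that the
oscillation on small cells can be absorbed when resistances grow is due to Cao and Qiu
\cite{CQ24}, who use it through a H\"older estimate. A contracting recursion, for a
different quantity, is also central in \cite{Mur26}. Averaging over scales to get
self-similarity comes from \cite{KZ92}, and energy measures appear as limits of
approximating energies in \cite{KS24b}. Separability is derived from reflexivity as in
\cite{AHM23}. Our contribution is the direct inequality \eqref{intro.rec}, the resulting
short route to the theorems, and the Fourier argument of Section~\ref{sec:betap}. The
theorems themselves are known.

\medskip\noindent\textbf{Outline.}
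Section~\ref{sec:preli} fixes the setting and states the results. Section~\ref{sec:cond}
contains two elementary facts on conductances, and Section~\ref{sec:osc} proves
\eqref{intro.key}. Sections~\ref{sec:domain}, \ref{sec:constr} and \ref{sec:em} treat the
space $\mcF_p$, the energy and the energy measures, in that order. Section~\ref{sec:betap}
deals with the walk dimension. The appendix reproves the known fact that $\mcC_n\to0$ when
$p>\ARC$.

\begin{ntn}
The letter $C$ denotes positive finite constants that depend only on the carpet and on $p$,
and may change from line to line. We put $\osc_A f=\sup_{x,y\in A}\abs{f(x)-f(y)}$. For a
function $g\ge0$ on a finite set we write $g(A)=\sum_{z\in A}g(z)$, called the
\emph{weight} of $A$, and $\norm{g}_p^p=\sum_z g(z)^p$. The functional analysis we use can
be found in \cite[Chapters 3 and 4]{Bre11}.
\end{ntn}

\section{Preliminaries and results}\label{sec:preli}

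\subsection{Generalized Sierpi\'nski carpets and their graphs}

Fix integers $D\ge2$ and $a\ge3$, and a non-empty set $S\subsetneq\{0,\dots,a-1\}^D$. Put
$N=\#S$ and $\alpha=\log N/\log a$. Let $Q=[0,1]^D$ and let $\mcG$ be its group of
isometries. For $i\in S$ let $F_i(x)=(x+i)/a$, and let $K\subset Q$ be the non-empty compact
set with $K=\bigcup_{i\in S}F_i(K)$. We give $K$ the metric $d(x,y)=\abs{x-y}/\sqrt D$,
with open balls $B(x,r)$. (In \cite{Shi24} the cube is $[-1,1]^D$, which gives an isometric
space.)

Let $W_n=S^n$ be the set of words of length $n\ge0$. For $w=w_1\cdots w_n$ and
$A\subset W_n$ put $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and
\[
 K_w=F_w(K),\qquad Q_w=F_w(Q),\qquad V_w=F_w(\{0,1\}^D),\qquad Q_A=\bigcup_{w\in A}Q_w .
\]
The sets $K_w$, $w\in W_n$, are the \emph{$n$-cells}.

\begin{dfn}[\cite{BB99,BBKT10}]
The set $K$ is a \emph{generalized Sierpi\'nski carpet} if the following hold.
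\begin{enumerate}[label=\textup{(GSC\arabic*)},leftmargin=*]
\item $T(Q_S)=Q_S$ for all $T\in\mcG$.
\item $Q_S$ is connected.
\item If $R$ is a product of $D$ intervals of the form $[k/a,(k+1)/a]$ or $[k/a,(k+2)/a]$
with $k\in\bbZ$, then the interior of $Q_S\cap R$ is empty or connected.
\item $[0,1]\times\{0\}^{D-1}\subset Q_S$.
\end{enumerate}
\end{dfn}

From now on $K$ is such a carpet. Let $\mu$ be the probability measure with
$\mu=N^{-1}\sum_{i\in S}(F_i)_*\mu$. It is standard that each $n$-cell has measure
$N^{-n}$, that distinct $n$-cells overlap in null sets, and that $\mu(B(x,r))$ is
comparable to $r^\alpha$ for $r\le1$; see \cite[Chapter 1]{Kig01}. For $f\in L^1(K,\mu)$
let
\[
 M_nf(w)=N^n\int_{K_w}f\,d\mu,\qquad w\in W_n .
\]

Words $v,w\in W_n$ are \emph{neighbors}, written $v\sim w$, if $K_v\cap K_w\ne\emptyset$;
we allow $v=w$. This defines the graph $G_n$ on $W_n$. For $w\in W_m$, the map
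$z\mapsto wz$ identifies $G_n$ with the subgraph of $G_{m+n}$ induced on the \emph{block}
$wW_n$. Some vertex of $vW_n$ is a neighbor of some vertex of $wW_n$ if and only if
$v\sim w$. The axioms are used only through the next lemma.

\begin{lem}\label{lem.geom}
Let $v,w\in W_n$.
\begin{enumerate}
\item $V_w\subset K_w$. Hence $v\sim w$ is equivalent to $Q_v\cap Q_w\neq\emptyset$, and
also to $V_v\cap V_w\ne\emptyset$.
\item Each $T\in\mcG$ induces a permutation $w\mapsto Tw$ of $W_n$ with
$T\circ F_w=F_{Tw}\circ T$.
\item There is a chain in $W_n$ from $v$ to $w$ in which consecutive cubes share a
$(D-1)$-dimensional face.
\end{enumerate}
\end{lem}

\begin{proof}
By (GSC4) and (GSC1), each corner of $Q$ is the fixed point of some $F_i$. This gives (1).
For $n=1$, (2) is (GSC1), and the general case follows by composition.

To prove (3) for $n=1$ we may assume, by (GSC2), that $Q_v$ meets $Q_w$. Both cubes then
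lie in a box $R$ as in (GSC3). The interior of $Q_S\cap R$ is a connected open set, so it
stays connected when the $(D-2)$-dimensional faces of the grid are removed. This gives the
chain. If $Q_i$ and $Q_j$ share a face, then so do their subcubes of any level at a common
corner. Hence (3) follows by induction from $W_{n+1}=\bigcup_{i\in S}iW_n$.
\end{proof}

In particular $G_n$ is connected, each vertex has at most $3^D$ neighbors, and a set
$A\subset W_n$ is connected in $G_n$ exactly when $Q_A$ is connected. Moreover, for
$v,w\in W_n$,
\begin{equation}\label{eq.sep}
 v\not\sim w\quad\Longrightarrow\quad
 \text{$Q_v$ and $Q_w$ are at least $a^{-n}$ apart in some coordinate.}
\end{equation}

\subsection{Discrete $p$-energies and conductances}

Let $p>0$. For $u\colon W_n\to\bbR$ put
\[
 E_n(u)=\frac12\sum_{v\sim w}\abs{u(v)-u(w)}^p ,
\]
the sum being over ordered pairs. For $w\in W_m$ let
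$\mcB_n(w)=\bigcup_{v\sim w}vW_n\subset W_{m+n}$. An \emph{$n$-cutoff} for $w$ is a function
$W_{m+n}\to[0,1]$ that equals $1$ on $wW_n$ and $0$ outside $\mcB_n(w)$. Let $\mcC_n(w)$ be
the least energy $E_{m+n}$ of such a function, and call the minimizers \emph{optimal}. By
truncation, allowing all real values would not change $\mcC_n(w)$. Define
\[
 \mcC_n=\mcC_p^{(n)}=\sup_{m\ge1}\max_{w\in W_m}\mcC_n(w),\qquad
 \rho_p=\lim_{n\to\infty}\mcC_n^{-1/n},\qquad
 \beta_p=\frac{\log(N\rho_p)}{\log a}.
\]
The limit exists in $(0,\infty)$ by Proposition~\ref{prop.sub}. In proofs we write $\rho$
and $\beta$ for $\rho_p$ and $\beta_p$.

\subsection{Main results}

A metric $\delta$ inducing the topology of $K$ is \emph{quasisymmetric} to $d$ if there is
a homeomorphism $\eta$ of $[0,\infty)$ such that
\begin{equation}\label{eq.qs}
 \abs{x-y}\le t\abs{x-z}\quad\Longrightarrow\quad\delta(x,y)\le\eta(t)\,\delta(x,z).
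\end{equation}
It is \emph{$q$-Ahlfors regular} if some Borel measure gives every $\delta$-ball of radius
$r\le\diam(K,\delta)$ a mass comparable to $r^q$. The number $\ARC\le\alpha$ is the infimum
of those $q$ for which a metric with both properties exists.

In Theorems \ref{thm.space}--\ref{thm.measure} we assume $p>\ARC$. For $f\in L^p(K,\mu)$
set
\[
 \abs{f}_{\mcF_p}=\sup_{n\ge1}\bigl(\rho_p^nE_n(M_nf)\bigr)^{1/p},\qquad
 \norm{f}_{\mcF_p}=\norm{f}_{L^p}+\abs{f}_{\mcF_p},
\]
and let $\mcF_p=\{f\in L^p(K,\mu):\abs{f}_{\mcF_p}<\infty\}$. The five theorems below
contain the five main theorems of \cite[Subsection 2.3]{Shi24}.

\begin{thm}\label{thm.space}
The space $(\mcF_p,\norm{\cdot}_{\mcF_p})$ is a reflexive, separable Banach space. It
embeds continuously in the space of H\"older continuous functions on $K$ of exponent
$(\beta_p-\alpha)/p>0$, and it is dense in $C(K)$ for the supremum norm.
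\end{thm}

\begin{thm}\label{thm.besov}
For $f\in L^p(K,\mu)$ and $r>0$ let
\[
 J_r(f)=r^{-\beta_p}\int_K\frac1{\mu(B(x,r))}\int_{B(x,r)}\abs{f(x)-f(y)}^p\,d\mu(y)\,d\mu(x).
\]
Then
$C^{-1}\sup_{r>0}J_r(f)\le\abs{f}_{\mcF_p}^p\le C\liminf_{r\downarrow0}J_r(f)$.
In particular, $f\in\mcF_p$ if and only if $\limsup_{r\downarrow0}J_r(f)<\infty$.
\end{thm}

A seminorm satisfies \emph{Clarkson's inequality} if, with $s=\max\{p,p/(p-1)\}$,
\[
 \norm{f+g}^s+\norm{f-g}^s\le2\bigl(\norm f^p+\norm g^p\bigr)^{s-1}\quad\text{when $p\le2$},
\]
\[
 \norm{f+g}^s+\norm{f-g}^s\le2^{p-1}\bigl(\norm f^p+\norm g^p\bigr)\quad\text{when $p\ge2$}.
\]
For $f\in C(K)$ and $n\ge0$, the rescaled $p$-energy on the corners of the $n$-cells is
\[
 \mcD_n(f)=\rho_p^n\sum_{w\in W_n}\sum_{x,y\in V_w}\abs{f(x)-f(y)}^p .
\]

\begin{thm}\label{thm.energy}
There are integers $l_j\to\infty$ such that the limit
\begin{equation}\label{eq.scaling}
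 \mcE_p(f)=\lim_{j\to\infty}\frac1{l_j}\sum_{n=0}^{l_j-1}\mcD_n(f)
\end{equation}
exists for all $f\in\mcF_p$. The functional $\mcE_p^{1/p}$ is a seminorm that satisfies
Clarkson's inequality and is comparable to $\abs{\cdot}_{\mcF_p}$. For $f,g\in\mcF_p$ and
$c\in\bbR$ the following hold.
\begin{enumerate}
\item Constants belong to $\mcF_p$, and $\mcE_p(f+c)=\mcE_p(f)$. Moreover $\mcE_p(f)=0$ if
and only if $f$ is constant.
\item \textup{(Regularity)} $\mcF_p$ is dense in $C(K)$.
\item \textup{(Markov property)} If $\Phi\colon\bbR\to\bbR$ is $1$-Lipschitz, then
$\Phi\circ f\in\mcF_p$ and $\mcE_p(\Phi\circ f)\le\mcE_p(f)$.
\item \textup{(Symmetry)} If $T\in\mcG$, then $f\circ T\in\mcF_p$ and
$\mcE_p(f\circ T)=\mcE_p(f)$.
\item \textup{(Self-similarity)}
$\mcF_p=\{h\in C(K):h\circ F_i\in\mcF_p\text{ for all }i\in S\}$, and
$\mcE_p(f)=\rho_p\sum_{i\in S}\mcE_p(f\circ F_i)$.
\item \textup{(Strong locality)} If $\supp f\cap\supp(g-c)=\emptyset$, then
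$\mcE_p(f+g)=\mcE_p(f)+\mcE_p(g)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.measure}
There are finite Borel measures $\emeas f$ on $K$, for $f\in\mcF_p$, with
$\emeas f(K)=\mcE_p(f)$ and the following properties.
\begin{enumerate}
\item If $f-g$ is constant on a Borel set $A$, then $\emeas f(A)=\emeas g(A)$.
\item \textup{(Chain rule)} If $\Phi\in C^1(\bbR)$, then $\Phi\circ f\in\mcF_p$ and
$d\emeas{\Phi\circ f}=\abs{\Phi'\circ f}^p\,d\emeas f$.
\item \textup{(Self-similarity)}
$\emeas f=\rho_p^m\sum_{w\in W_m}(F_w)_*\emeas{f\circ F_w}$ for all $m\ge1$.
\item The image measure $f_*\emeas f$ is absolutely continuous on $\bbR$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.betap}
For every $p>0$ we have $\rho_p>a^p/N$, that is, $\beta_p>p$.
\end{thm}

\begin{rmk}
Two points go beyond \cite{Shi24} but are also known. The bound by the lower limit in
Theorem~\ref{thm.besov} is due to Yang \cite{Yan23}. Theorem~\ref{thm.betap} is proved in
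\cite{Shi24} for $D=2$. For general $D$ see Kajino \cite{Kaj20} ($p=2$) and Kajino and
Shimizu \cite[Section 9]{KS24a}; these proofs use harmonic functions on $K$.
\end{rmk}

\section{Estimates of conductances}\label{sec:cond}

In this section $p>0$ is arbitrary. For $u\colon W_n\to\bbR$ put
$\nabla u(z)=\max_{z'\sim z}\abs{u(z)-u(z')}$. Then
\begin{equation}\label{eq.grad}
 \norm{\nabla u}_p^p\le2E_n(u),\qquad\text{and}\qquad
 \osc_Au\le\nabla u(A)\quad\text{for connected $A\subset W_n$}.
\end{equation}
The second bound follows by summing increments along a self-avoiding path in $A$.

We say that $A\subset W_{m+n}$ \emph{escapes from} $w\in W_m$ if $A$ is connected, meets
$wW_n$, and is not contained in $\mcB_n(w)$. In that case $\nabla\psi(A)\ge1$ for every
$n$-cutoff $\psi$ for $w$, by \eqref{eq.grad}. The next lemma goes in the other direction.

\begin{lem}\label{lem.escape}
Let $w\in W_m$ with $\mcC_n(w)>0$, and let $g\colon W_{m+n}\to[0,\infty)$. Then some set $A$
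escaping from $w$ satisfies $g(A)^p\,\mcC_n(w)\le C\norm g_p^p$.
\end{lem}

\begin{proof}
Since $\mcC_n(w)>0$, we have $\mcB_n(w)\ne W_{m+n}$, so escaping sets exist. Let $L$ be
their least weight; we may assume $L>0$. For $z\in\mcB_n(w)$ let $h(z)$ be the least weight
of a connected set that contains $z$ and is not contained in $\mcB_n(w)$. Put $h=0$ outside
$\mcB_n(w)$. Then $h\ge L$ on $wW_n$, and $\abs{h(z)-h(z')}\le g(z)+g(z')$ whenever
$z\sim z'$. So $\min\{h/L,1\}$ is an $n$-cutoff for $w$ of energy at most
$CL^{-p}\norm g_p^p$.
\end{proof}

\begin{prop}[cf.\ {\cite[Proposition 3.6]{BK13}}]\label{prop.sub}
For $m,n\ge1$ we have $\mcC_{m+n}\le C\,\mcC_m\mcC_n$. The limit $\rho$ exists in
$(0,\infty)$, and $\mcC_n\ge C^{-1}\rho^{-n}$.
\end{prop}

\begin{proof}
Fix $w\in W_l$ with $\mcC_{m+n}(w)>0$. Let $u$ be an optimal $m$-cutoff for $w$, and for
each $v\in W_{l+m}$ let $\psi_v$ be an optimal $n$-cutoff for $v$. On $W_{l+m+n}$ define
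\[
 g=\sum_{v\in W_{l+m}}\nabla u(v)\,\nabla\psi_v .
\]
At any vertex at most $5^D$ terms are non-zero, so $\norm g_p^p\le C\,\mcC_m\mcC_n$ by
\eqref{eq.grad}.

Let $A\subset W_{l+m+n}$ escape from $w$, and let $A'\subset W_{l+m}$ be the set of prefixes
of its elements. Then $A'$ escapes from $w$, so $\nabla u(A')\ge1$. By \eqref{eq.sep}, two
of the cubes of $A'$ are at least $a^{-l}>a^{-l-m}$ apart in some coordinate, so they have
no common neighbor. Hence $A$ escapes from every $v\in A'$, and
\[
 g(A)\ge\sum_{v\in A'}\nabla u(v)\,\nabla\psi_v(A)\ge\nabla u(A')\ge1 .
\]
Lemma~\ref{lem.escape} now gives $\mcC_{m+n}(w)\le C\,\mcC_m\mcC_n$.

Indicators of blocks show that $\mcC_n\le3^DN^n$. Two opposite corner cells of level $1$
are not neighbors, so an $n$-cutoff for one of them drops from $1$ to $0$ along a path of at
most $N^{n+1}$ edges. Thus $\mcC_n\ge N^{-(n+1)p}$. The remaining claims follow from
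Fekete's lemma, applied to the submultiplicative sequence $C\,\mcC_n$.
\end{proof}

\section{The oscillation estimate}\label{sec:osc}

From here to the end of Section~\ref{sec:em} we assume $p>\ARC$. We use this only through
the following consequences, proved in Proposition~\ref{prop.arc}:
\begin{equation}\label{eq.lowdim}
 p>1,\qquad\mcC_n\to0,\qquad\rho>1 .
\end{equation}

\subsection{Folding and unfolding}

A \emph{crossing} is a connected set $X\subset W_n$ such that $Q_X$ meets two opposite faces
of $Q$.

\begin{lem}\label{lem.fold}
For every $g\colon W_n\to[0,\infty)$ there is a crossing $X\subset W_n$ with
$g(X)\le C\,\mcC_n^{-1/p}\norm g_p$.
\end{lem}

\begin{proof}
Choose $m$ and $w\in W_m$ with $\mcC_n(w)\ge\mcC_n/2$. Consider the folding map
\[
 \phi(x)=\bigl(\dist(a^mx_j,2\bbZ)\bigr)_{j=1}^D .
\]
It is continuous, and $\phi\circ F_v|_Q\in\mcG$ for each $v\in W_m$. By
Lemma~\ref{lem.geom} it induces a map $\phi\colon W_{m+n}\to W_n$ that preserves $\sim$ and
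is bijective on each block $vW_n$. Let $\tilde g=g\circ\phi$ on $\mcB_n(w)$ and $\tilde g=0$
elsewhere, so that $\norm{\tilde g}_p^p\le3^D\norm g_p^p$. By Lemma~\ref{lem.escape}, some
$A$ escaping from $w$ has $\tilde g(A)\le C\,\mcC_n^{-1/p}\norm g_p$.

Take a path in $A$ that starts in $wW_n$ and leaves $\mcB_n(w)$, and let $A'$ be the set of
vertices it visits before its first exit. The connected set $Q_{A'}$ meets $Q_w$ and some
$Q_v$ with $v\in W_m$, $v\not\sim w$. By \eqref{eq.sep}, some function $a^mx_j$ takes two
consecutive integer values on $Q_{A'}$. Hence $X=\phi(A')$ is a crossing. Since
$A'\subset A\cap\mcB_n(w)$, we have $g(X)\le\tilde g(A)$.
\end{proof}

\begin{lem}\label{lem.unfold}
If $X\subset W_n$ is a crossing and $k\ge1$, then
\[
 Z=\{w\,(Tz):w\in W_k,\ T\in\mcG,\ z\in X\}
\]
is a connected subset of $W_{k+n}$.
\end{lem}

\begin{proof}
After replacing $X$ by a symmetric image, we may assume that $Q_X$ meets $\{x_1=0\}$ and
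$\{x_1=1\}$. Each of the functions $x_1-\frac12$ and $x_1-x_j$ ($2\le j\le D$) is $\le0$ on
the first face and $\ge0$ on the second, so it vanishes somewhere on the connected set
$Q_X$. Thus $Q_X$ meets $R(Q_X)$ whenever $R$ is the reflection in the zero set of one of
these functions. These $D$ reflections generate $\mcG$. Since $T(Q_X)$ meets $TR(Q_X)$ for
all $T\in\mcG$, the set $Y=\bigcup_{T\in\mcG}T(Q_X)$ is connected.

For each $j$, the set $Y$ contains a point $x$ with $x_j=1$, and by symmetry it also
contains $x-e_j$, where $e_j$ is the $j$-th unit vector. So $F_v(Y)$ meets $F_w(Y)$ whenever
$Q_v$ and $Q_w$ share a $(D-1)$-dimensional face. By Lemma~\ref{lem.geom}(3),
$Q_Z=\bigcup_{w\in W_k}F_w(Y)$ is connected.
\end{proof}

\subsection{The recursion and its consequences}

Let $\omega_n$ be the least constant such that $\osc_{W_n}u\le\omega_nE_n(u)^{1/p}$ for all
$u\colon W_n\to\bbR$. It is finite because $G_n$ is finite and connected.

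\begin{thm}\label{thm.osc}
We have $\omega_n\le C\,\mcC_n^{-1/p}$ for all $n\ge1$.
\end{thm}

\begin{proof}
Let $k,n\ge1$, and let $u\colon W_{k+n}\to\bbR$ satisfy $E_{k+n}(u)=1$. Define
\[
 g(z)=\sum_{w\in W_k}\sum_{T\in\mcG}\nabla u\bigl(w\,(Tz)\bigr),\qquad z\in W_n .
\]
Each summand has $\ell^p$ norm at most $2^{1/p}$, so $\norm g_p\le CN^k$. Let $X$ be the
crossing given by Lemma~\ref{lem.fold} for this $g$, and let $Z$ be the connected set of
Lemma~\ref{lem.unfold}. By \eqref{eq.grad},
\[
 \osc_Zu\le\nabla u(Z)\le g(X)\le CN^k\,\mcC_n^{-1/p}.
\]
Every block $wW_n$, $w\in W_k$, meets $Z$, and $u$ oscillates by at most $\omega_n$ on it.
Therefore
\[
 \omega_{n+k}\le2\omega_n+CN^k\,\mcC_n^{-1/p}.
\]
By Proposition~\ref{prop.sub} and \eqref{eq.lowdim} we can fix $k$ such that
$\mcC_{n+k}\le4^{-p}\mcC_n$ for all $n$. Then $t_n=\omega_n\mcC_n^{1/p}$ satisfies
$t_{n+k}\le\frac12t_n+CN^k$. By induction, $t_n\le\max\{t_1,\dots,t_k,2CN^k\}$.
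\end{proof}

\begin{cor}\label{cor.main}
For $m\ge0$, $n\ge1$, $u\colon W_{m+n}\to\bbR$ and $f\in L^p(K,\mu)$,
\begin{gather}
 C^{-1}\rho^{-n}\le\mcC_n\le C\rho^{-n},\label{eq.mult}\\
 \sum_{w\in W_m}\bigl(\osc_{\mcB_n(w)}u\bigr)^p\le C\rho^nE_{m+n}(u),\label{eq.local}\\
 \rho^mE_m(M_mf)\le C\rho^{m+n}E_{m+n}(M_{m+n}f).\label{eq.wm}
\end{gather}
\end{cor}

\begin{proof}
Let $e(w)$ be the energy of $u$ on the subgraph induced on $\mcB_n(w)$. Then
$\sum_we(w)\le3^DE_{m+n}(u)$. Every other block of $\mcB_n(w)$ is joined to $wW_n$ by an
edge, so $\osc_{\mcB_n(w)}u\le(3\omega_n+2)e(w)^{1/p}$. Let $Pu(w)$ be the mean of $u$ over
$wW_n$. If $v\sim w$, then $\abs{Pu(v)-Pu(w)}\le\osc_{\mcB_n(w)}u$. Since $\mcC_n$ is
bounded, Theorem~\ref{thm.osc} gives
\begin{equation}\label{eq.pre}
 3^{-D}E_m(Pu)\le\sum_{w\in W_m}\bigl(\osc_{\mcB_n(w)}u\bigr)^p\le C\,\mcC_n^{-1}E_{m+n}(u).
\end{equation}
If $u$ is an optimal $(k+n)$-cutoff for some word, then $Pu$ is a $k$-cutoff for the same
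word. So \eqref{eq.pre} implies $\mcC_k\mcC_n\le C\,\mcC_{k+n}$. Fekete's lemma, applied to
the supermultiplicative sequence $\mcC_n/C$, yields $\mcC_n\le C\rho^{-n}$. With
Proposition~\ref{prop.sub} this proves \eqref{eq.mult}. Now \eqref{eq.local} and
\eqref{eq.wm} follow from \eqref{eq.pre}, because $PM_{m+n}f=M_mf$.
\end{proof}

\section{The domain of the energy}\label{sec:domain}

This section proves Theorem~\ref{thm.besov} and all of Theorem~\ref{thm.space} except
reflexivity and separability, which are obtained in Section~\ref{sec:constr}. Every
comparison passes through the quantity
\[
 \mcO(f)=\sup_{m\ge0}\rho^m\sum_{w\in W_m}\bigl(\osc_{K_w}f\bigr)^p,\qquad f\colon K\to\bbR .
\]
For each $x\in K$ fix words $[x]_n\in W_n$, each a prefix of the next, with
$x\in K_{[x]_n}$. For $\mu$-a.e.\ $x$ there is only one choice.

\subsection{H\"older continuity and equivalent seminorms}

\begin{lem}\label{lem.limit}
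Let $f\colon K\to\bbR$.
\begin{enumerate}
\item If $u_n\colon W_n\to\bbR$ and $u_n([x]_n)\to f(x)$ for all $x\in K$, then
\[
 \mcO(f)\le C\liminf_{n\to\infty}\rho^nE_n(u_n).
\]
\item $\abs{f(x)-f(y)}^p\le C\,\mcO(f)\,d(x,y)^{\beta-\alpha}$ for all $x\ne y$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w\in W_m$ and $x\in K_w$, then $[x]_m\sim w$, so $[x]_{m+n}\in\mcB_n(w)$. Hence
$\osc_{K_w}f\le\liminf_n\osc_{\mcB_n(w)}u_{m+n}$. Take $p$-th powers, sum over $w$ and apply
\eqref{eq.local}.

(2) Let $m\ge0$ be the largest integer with $[x]_m\sim[y]_m$. These two cells intersect, so
$\abs{f(x)-f(y)}^p\le2^p\rho^{-m}\mcO(f)$. Also $\abs{x-y}\ge a^{-m-1}$ by \eqref{eq.sep},
and $\rho=a^{\beta-\alpha}>1$.
\end{proof}

\begin{prop}\label{prop.embed}
Every $f\in\mcF_p$ has a continuous version, given by
\begin{equation}\label{eq.version}
 f(x)=\lim_{n\to\infty}M_nf([x]_n),\qquad x\in K .
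\end{equation}
The space $\mcF_p$ is complete, and it embeds continuously in the H\"older space of exponent
$(\beta-\alpha)/p$.
\end{prop}

\begin{proof}
The number $M_nf([x]_n)$ is the mean of $M_{n+1}f$ over the block $[x]_nW_1$, which contains
$[x]_{n+1}$. Therefore
\[
 \abs{M_{n+1}f([x]_{n+1})-M_nf([x]_n)}\le\omega_1\rho^{-(n+1)/p}\abs f_{\mcF_p}.
\]
As $\rho>1$, the limit in \eqref{eq.version} exists everywhere. It equals $f$ almost
everywhere by the martingale convergence theorem. By Lemma~\ref{lem.limit} with $u_n=M_nf$,
its H\"older seminorm is at most $C\abs f_{\mcF_p}$. Consequently
$\sup_K\abs f\le\norm f_{L^p}+\osc_Kf\le C\norm f_{\mcF_p}$.

Finally, $\abs{\cdot}_{\mcF_p}$ is a supremum of continuous seminorms on $L^p$. So a Cauchy
sequence $(f_k)$ in $\mcF_p$, with limit $f$ in $L^p$, satisfies
$\abs{f-f_k}_{\mcF_p}\le\liminf_l\abs{f_l-f_k}_{\mcF_p}\to0$.
\end{proof}

The continuous version is unique because $\mu$ has full support. We henceforth regard
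$\mcF_p$ as a subspace of $C(K)$.

\begin{prop}\label{prop.compare}
For $f\in C(K)$, the four possibly infinite quantities
\[
 \abs f_{\mcF_p}^p,\qquad\mcO(f),\qquad\sup_{n\ge0}\mcD_n(f),\qquad\liminf_{n\to\infty}\mcD_n(f)
\]
are comparable, with constants independent of $f$.
\end{prop}

\begin{proof}
If $v\sim w$, then $\abs{M_nf(v)-M_nf(w)}\le\osc_{K_v}f+\osc_{K_w}f$. This gives
$\abs f_{\mcF_p}^p\le C\,\mcO(f)$, and Lemma~\ref{lem.limit}(1) with $u_n=M_nf$ gives the
converse. Clearly $\mcD_n(f)\le4^D\mcO(f)$. Now take $u_n(w)=f(F_w(0))$. Neighboring cells
share a corner, so $\rho^nE_n(u_n)\le C\,\mcD_n(f)$. Lemma~\ref{lem.limit}(1) then yields
$\mcO(f)\le C\liminf_n\mcD_n(f)$.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{prop.dense}
The space $\mcF_p$ is dense in $C(K)$.
\end{prop}

\begin{proof}
We have $\mcF_p=\{f\in C(K):\mcO(f)<\infty\}$. This space contains the constants, and it is
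an algebra because $\osc_A(fg)\le\norm f_\infty\osc_Ag+\norm g_\infty\osc_Af$. By the
Stone--Weierstrass theorem it suffices to separate two given points $x\ne y$.

Choose $m$ with $[x]_m\not\sim[y]_m$. Let $\psi_n$ be an optimal $n$-cutoff for $[x]_m$,
viewed as an element of $L^p(K,\mu)$ that is a.e.\ constant on each $(m+n)$-cell. By
\eqref{eq.wm} and \eqref{eq.mult},
\[
 \rho^lE_l(M_l\psi_n)\le C\rho^{m+n}\mcC_n\le C\rho^m\qquad\text{for $l<m+n$}.
\]
Since $0\le\psi_n\le1$, a subsequence converges weakly in $L^p$ to some $\psi$. Cell
averages converge along it, so $\abs\psi_{\mcF_p}^p\le C\rho^m$. Moreover $\psi=1$ a.e.\ on
$K_{[x]_m}$ and $\psi=0$ a.e.\ on $K_{[y]_m}$. By \eqref{eq.version}, $\psi(x)=1$ and
$\psi(y)=0$.
\end{proof}

\subsection{Besov-type expression}

\begin{proof}[Proof of Theorem~\ref{thm.besov}]
For the first inequality we may assume $f\in\mcF_p$. Given $r>0$, let $n\ge0$ be the largest
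integer with $\sqrt D\,r\le a^{-n}$, or $n=0$ if there is none. Then
$r^{-\beta}\le C(N\rho)^n$. If $d(x,y)<r$, then $[x]_n\sim[y]_n$ by \eqref{eq.sep}, and so
\[
 \abs{f(x)-f(y)}^p\le2^p\sum_{v\sim[x]_n}\bigl(\osc_{K_v}f\bigr)^p .
\]
Averaging in $y$ and integrating in $x$, we get
\[
 J_r(f)\le Cr^{-\beta}N^{-n}\sum_{v\in W_n}\bigl(\osc_{K_v}f\bigr)^p
 \le C\,\mcO(f)\le C\abs f_{\mcF_p}^p .
\]

Conversely, let $f\in L^p(K,\mu)$ and $0<r\le1$, and choose $n$ with
$2a^{-n}<r\le2a^{-n+1}$. If $v\sim w$ in $W_n$, then $d(x,y)<r$ on $K_v\times K_w$, and
Jensen's inequality gives
\[
 \abs{M_nf(v)-M_nf(w)}^p\le N^{2n}\int_{K_v}\int_{K_w}\abs{f(x)-f(y)}^p\,d\mu(y)\,d\mu(x).
\]
Sum over these pairs, and use $\mu(B(x,r))\le CN^{-n}$ and $(N\rho)^n\le Cr^{-\beta}$. The
result is $\rho^nE_n(M_nf)\le CJ_r(f)$. Since $n\to\infty$ as $r\downarrow0$, \eqref{eq.wm}
shows that $\abs f_{\mcF_p}^p\le C\liminf_{r\downarrow0}J_r(f)$.
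\end{proof}

\section{Construction of a self-similar scaling limit}\label{sec:constr}

Fix a free ultrafilter $\mcU$ on $\bbN$. For a bounded real sequence $(s_n)_{n\ge0}$ put
\[
 \LIM_ns_n=\lim_{l\to\mcU}\frac1l\sum_{n=0}^{l-1}s_n .
\]
This functional is linear, lies between $\liminf s_n$ and $\limsup s_n$, and satisfies
$\LIM_ns_{n+1}=\LIM_ns_n$. Define
\[
 \mcE_p(f)=\LIM_n\mcD_n(f),\qquad f\in\mcF_p .
\]
By Proposition~\ref{prop.compare}, $\mcF_p=\{f\in C(K):\sup_n\mcD_n(f)<\infty\}$ and
\begin{equation}\label{eq.equiv}
 C^{-1}\abs f_{\mcF_p}^p\le\mcE_p(f)\le C\abs f_{\mcF_p}^p .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm.space} and \ref{thm.energy}]
Write $\overline{\mcD}_l=l^{-1}\sum_{n<l}\mcD_n$. Both $\overline{\mcD}_l(f)^{1/p}$ and
$(\norm f_{L^p}^p+\overline{\mcD}_l(f))^{1/p}$ are norms of linear images of $f$ in
$L^p$ spaces. They are therefore seminorms satisfying Clarkson's inequality, and so are
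their limits along $\mcU$, namely $\mcE_p(f)^{1/p}$ and $(\norm f_{L^p}^p+\mcE_p(f))^{1/p}$.
By \eqref{eq.equiv}, the latter is an equivalent, uniformly convex norm on the Banach space
$\mcF_p$. So $\mcF_p$ is reflexive by the Milman--Pettis theorem.

The evaluations at the points of a countable dense subset of $K$ are continuous functionals
on $\mcF_p$, and only $0$ is annihilated by all of them. By reflexivity and the Hahn--Banach
theorem, they span a dense subspace of the dual. Thus the dual is separable, and hence so
is $\mcF_p$. With Propositions~\ref{prop.embed} and \ref{prop.dense}, this proves
Theorem~\ref{thm.space}.

Let $(f_k)$ be dense in $\mcF_p$. For each $j$, the set of $l$ such that
$\abs{\overline{\mcD}_l(f_k)-\mcE_p(f_k)}<1/j$ for all $k\le j$ belongs to $\mcU$, so it
contains some $l_j\ge j$. Then \eqref{eq.scaling} holds for every $f_k$. It extends to
$\mcF_p$ because all the seminorms involved are bounded by $C\abs{\cdot}_{\mcF_p}$.

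It remains to check (1)--(6). Property (2) is Proposition~\ref{prop.dense}. If
$\mcE_p(f)=0$, then $\mcO(f)=0$, so $f$ is constant. For $f\in C(K)$ and $c,\Phi,T$ as in
the theorem, the definition of $\mcD_n$ and Lemma~\ref{lem.geom}(2) give
\begin{gather*}
 \mcD_n(f+c)=\mcD_n(f)=\mcD_n(f\circ T),\qquad\mcD_n(\Phi\circ f)\le\mcD_n(f),\\
 \mcD_{n+1}(f)=\rho\sum_{i\in S}\mcD_n(f\circ F_i).
\end{gather*}
Taking suprema over $n$ gives the claims about membership of $\mcF_p$ in (1), (3), (4) and
(5), and applying $\LIM$ gives the claims about $\mcE_p$. In the situation of (6), for large
$n$ one of $f,g$ is constant on each $n$-cell. Hence $\mcD_n(f+g)=\mcD_n(f)+\mcD_n(g)$ for
large $n$, and (6) follows.
\end{proof}

\section{Construction and properties of the energy measures}\label{sec:em}

For $f\in\mcF_p$ consider the discrete measures
\[
 \nu_n^f=\rho^n\sum_{w\in W_n}\sum_{x,y\in V_w}\abs{f(x)-f(y)}^p\,\delta_x ,
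\]
where $\delta_x$ is the unit mass at $x$. Their total masses $\mcD_n(f)$ are bounded. By the
Riesz representation theorem there is a unique finite Borel measure $\emeas f$ such that
\[
 \int_K\varphi\,d\emeas f=\LIM_n\int_K\varphi\,d\nu_n^f,\qquad\varphi\in C(K).
\]
Taking $\varphi=1$ gives $\emeas f(K)=\mcE_p(f)$.

\begin{proof}[Proof of Theorem~\ref{thm.measure}]
(3) We have $\nu_{m+n}^f=\rho^m\sum_{w\in W_m}(F_w)_*\nu_n^{f\circ F_w}$. Integrate
$\varphi\in C(K)$ and use the shift invariance of $\LIM$.

(2) Since $\Phi$ is Lipschitz on $[\min f,\max f]$, we have $\mcO(\Phi\circ f)<\infty$, so
$\Phi\circ f\in\mcF_p$. If $x,y$ lie in the same $n$-cell, then by the mean value theorem
\[
 \abs{\Phi(f(x))-\Phi(f(y))}^p=\abs{\Phi'(t)}^p\abs{f(x)-f(y)}^p
\]
for some $t$ between $f(x)$ and $f(y)$. By uniform continuity, $\abs{\Phi'(t)}^p$ differs
from $\abs{\Phi'(f(x))}^p$ by at most $\varepsilon_n$, where $\varepsilon_n\to0$ does not
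depend on $x,y$. So $\nu_n^{\Phi\circ f}-\abs{\Phi'\circ f}^p\nu_n^f$ has total variation at
most $\varepsilon_n\mcD_n(f)\to0$. As $\abs{\Phi'\circ f}^p$ is continuous, (2) follows.

(4) We use the classical argument for Dirichlet forms \cite[Theorem 4.3.8]{CF12}, which is
also the one used in \cite[Section 7]{Shi24}. By inner regularity it suffices to show that
$\emeas f(f^{-1}(H))=0$ for every non-empty compact set $H\subset\bbR$ of Lebesgue measure
zero. The functions
\[
 \Phi_k(t)=\int_0^t\max\{1-k\dist(s,H),0\}\,ds
\]
are $C^1$ and $1$-Lipschitz, have derivative $1$ on $H$, and tend to $0$ uniformly. So
$\Phi_k\circ f$ is bounded in the reflexive space $\mcF_p$, and a subsequence converges
weakly. The limit is $0$, because point evaluations are continuous. By Mazur's lemma there
are convex combinations $\Psi$ of the $\Phi_k$ with $\mcE_p(\Psi\circ f)$ arbitrarily small.
Each of them has $\Psi'=1$ on $H$, so $\emeas f(f^{-1}(H))\le\mcE_p(\Psi\circ f)$ by (2).

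(1) For continuous $\varphi\ge0$, the map $f\mapsto(\int\varphi\,d\emeas f)^{1/p}$ is a
limit along $\mcU$ of weighted $\ell^p$ seminorms, so it is a seminorm. Approximating the
indicator of $A$ by such $\varphi$ in $L^1(\emeas f+\emeas g+\emeas{f-g})$, we obtain
\[
 \bigl|\emeas f(A)^{1/p}-\emeas g(A)^{1/p}\bigr|\le\emeas{f-g}(A)^{1/p}.
\]
If $f-g$ is constant on $A$, then the right-hand side vanishes by (4).
\end{proof}

\begin{rmk}
In \cite{Shi24}, following Hino \cite{Hin05}, the energy measure is defined as the
projection to $K$ of the measure on $S^{\bbN}$ that gives the cylinder of $w\in W_m$ the
mass $\rho^m\mcE_p(f\circ F_w)$. Applied to our $\mcE_p$, this recipe returns $\emeas f$.
Indeed, by (3), for every $m$ both measures are sums over $w\in W_m$ of measures of that
mass carried by $K_w$. Letting $m\to\infty$ shows that they agree on continuous functions.
\end{rmk}

\section{Proof of Theorem~\ref{thm.betap}}\label{sec:betap}

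First let $p>\ARC$, and suppose for a contradiction that $\theta=N\rho_pa^{-p}\le1$. Fix
$\xi\in\bbZ^D\setminus\{0\}$ and let $\ell(x)=\xi\cdot x$. Then
$\mcD_n(\ell)=\theta^n\mcD_0(\ell)$ and $\mcD_0(\ell)>0$. Proposition~\ref{prop.compare}
shows that $\ell\in\mcF_p$ and that $\liminf_n\mcD_n(\ell)>0$, so $\theta=1$. Each
$w\in W_n$ therefore contributes to $\nu_n^\ell$ a mass $N^{-n}\mcD_0(\ell)$ carried by
$K_w$. Hence $\emeas\ell=\mcD_0(\ell)\,\mu$, and $\ell_*\mu$ is absolutely continuous by
Theorem~\ref{thm.measure}(4).

Put $\widehat\mu(\zeta)=\int e^{2\pi\sqrt{-1}\,\zeta\cdot x}\,d\mu(x)$. The
Riemann--Lebesgue lemma, applied to $\ell_*\mu$, gives $\widehat\mu(a^k\xi)\to0$ as
$k\to\infty$. On the other hand $aF_i(x)-x\in\bbZ^D$, so the self-similarity of $\mu$ gives
$\widehat\mu(a\zeta)=\widehat\mu(\zeta)$ for all $\zeta\in\bbZ^D$. Thus
$\widehat\mu(\xi)=0$. Since $\xi\in\bbZ^D\setminus\{0\}$ was arbitrary, the image of $\mu$
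in $\bbR^D/\bbZ^D$ is Lebesgue measure. This is impossible, because $\mu$ gives no mass to
the interior of a removed cube. Hence $N\rho_p>a^p$.

Now let $0<q\le\ARC$, and fix $p>\ARC$. An $n$-cutoff has non-zero increments on at most
$9^DN^n$ edges. H\"older's inequality, applied to cutoffs that are optimal for the exponent
$p$, gives
\[
 \mcC_q^{(n)}\le(9^DN^n)^{1-q/p}\bigl(\mcC_p^{(n)}\bigr)^{q/p}.
\]
Taking $n$-th roots and letting $n\to\infty$, we get $N\rho_q\ge(N\rho_p)^{q/p}>a^q$. \qed

\appendix
\section{Conductances above the conformal dimension}

The following is the easy half of a theorem of Carrasco Piaggio \cite{CP13} and Kigami
\cite{Kig20}, which is quoted without proof in \cite{Shi24}. We include the usual volume
argument for completeness.

\begin{prop}\label{prop.arc}
If $p>\ARC$, then $p>1$, $\mcC_n\to0$ and $\rho_p>1$.
\end{prop}

\begin{proof}
Take a $q$-Ahlfors regular metric $\delta$ satisfying \eqref{eq.qs}, with $q<p$. In this
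proof constants may depend on $\delta$. The space $(K,\delta)$ is connected and is not a
point, so its Hausdorff dimension $q$ is at least $1$. Thus $p>1$.

Fix $w\in W_m$ with $\mcC_n(w)>0$ and write $\mcB=\mcB_n(w)$. For $z\in W_{m+n}$ put
$x_z=F_z(0)$ and $s_z=\max_{z'\sim z}\delta(x_z,x_{z'})$. Let $R$ be the $\delta$-distance
between $I=\{x_z:z\in wW_n\}$ and $O=\{x_z:z\notin\mcB\}$, attained at $x\in I$ and
$y\in O$. By \eqref{eq.sep}, $\abs{x-y}\ge a^{-m}$. The function
$z\mapsto\min\{\delta(x_z,O)/R,1\}$ is an $n$-cutoff for $w$, so
\begin{equation}\label{eq.test}
 \mcC_n(w)\le3^D\sum_{z\in\mcB}(s_z/R)^p .
\end{equation}
Let $z\in\mcB$, and note that $\abs{x_z-x_{z'}}\le\sqrt D\,a^{-m-n}$ for $z'\sim z$. We
apply \eqref{eq.qs} three times.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Since $\abs{x-x_z}\le2\sqrt D\,\abs{x-y}$, we have $\delta(x,x_z)\le CR$, and hence
also $\delta(y,x_z)\le CR$.
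\item One of $x,y$ is at Euclidean distance at least $a^{-m}/2$ from $x_z$. With (i), this
gives $s_z\le C\eta(2\sqrt D\,a^{-n})R$.
\item If $v\in W_{m+n}\setminus\{z\}$, then $\abs{x_z-x_v}\ge a^{-m-n}$, so
$s_z\le\eta(\sqrt D)\,\delta(x_z,x_v)$.
\end{enumerate}
By (iii), the open $\delta$-balls with centers $x_z$ and radii $s_z/(2\eta(\sqrt D))$,
$z\in\mcB$, are disjoint. By (i) and (ii) they lie in the $\delta$-ball of radius $CR$ about
$x$. Ahlfors regularity gives $\sum_{z\in\mcB}s_z^q\le CR^q$. Combining this with (ii) and
\eqref{eq.test}, we obtain
\[
 \mcC_n\le C\,\eta(2\sqrt D\,a^{-n})^{p-q}\longrightarrow0 .
\]
Finally $\rho_p^{-n}\le C\,\mcC_n$ by Proposition~\ref{prop.sub}, so $\rho_p>1$.
\end{proof}

\end{document}
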